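\documentclass[floatfix,twocolumn,aps,prc]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{$\Omega$ and $\phi$ Production in Ultra-relativistic Nuclear Collisions and an Upper Limit on the Baryon Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We derive an upper limit on the baryon hard-core radius $r_B$ from hadron yields without a thermal fit. Antibaryon-to-baryon ratios cannot fix $r_B$ by themselves, because a change of radius is compensated exactly by a change of the baryon chemical potential. We use instead the combination $X=(N_B+N_{\bar B})N_\Omega N_{\bar\Omega}/N_\phi^3$, where $N_B$ and $N_{\bar B}$ are the total baryon and antibaryon yields. For a uniform source with point-like mesons, the standard thermodynamically consistent excluded-volume schemes are shown to obey $r_B\le0.178\,X^{-1/3}$~fm. This holds for every temperature, volume, set of chemical potentials, strangeness suppression factor and resonance spectrum. Published Pb+Pb yields at $\sqrt{s_{NN}}=17.3$~GeV give $r_B<0.50$~fm at 95\% confidence, compared with earlier yield-based limits of 0.62--0.68~fm. The recently fitted range 0.76--0.79~fm is excluded, also within the scheme in which it was obtained, where the limit is 0.58~fm.
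\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
\noindent
Ultra-relativistic heavy ion collisions create hot matter whose chemical composition is fixed soon after it turns into hadrons. The measured yields are described well by a hadron resonance gas (HRG) at a temperature $T$ and baryon chemical potential $\mu_B$~\cite{nature}. At these densities the short-range repulsion between baryons can matter. It is usually modelled by a hard core of radius $r_B$, which produces an excluded volume~\cite{cleymans,rischke}. The yields should then carry information on the size of this core.

Mir, Rather, Mohi Ud Din and Uddin~\cite{mir} sought this information in the energy dependence of $\bar p/p$, $\bar\Lambda/\Lambda$, $\bar\Xi/\Xi$ and $\bar\Omega/\Omega$. With point-like mesons and a parametrized freeze-out curve they found $r_B=0.76$--$0.79$~fm. Their description also involves a strangeness suppression factor $\gamma_s$ and a later freeze-out for pions and kaons. Other fits give very different radii. A thermodynamically consistent sequel fitted antibaryon-to-baryon ratios with each of $r_B=0.40$, 0.59 and 0.80~fm~\cite{mir2}. A version with in-medium masses gave $0.20\pm0.03$~fm~\cite{rather}, and a fit with several meson and baryon radii gave 0.355~fm~\cite{sagun}. Hard cores also make the fitted $T$ and $\mu_B$ much less certain~\cite{vs,pober}. Comparisons with lattice QCD, which use other observables, favour a baryon excluded volume of order 1~fm$^3$, or $r_B\approx0.4$~fm~\cite{lat1,lat2}.

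The closest earlier result known to us is that of Satarov \textit{et al.}~\cite{satarov}. They observed that the nucleon-to-pion ratio of a hard-core gas has a maximum in $T$. Requiring this maximum to reach the band measured at the LHC, they found $r_B\lesssim0.62$~fm with baryon--antibaryon repulsion and $r_B\lesssim0.68$~fm without it. Their calculation is numerical. It assumes full chemical equilibrium at $\mu_B=0$ and a particular table of resonances and decays.

In this work we obtain a stronger limit that needs none of these inputs. The idea of maximizing over the unknown temperature is taken from Ref.~\cite{satarov}. Products of yields in which fugacities cancel are an old tool~\cite{kmr}, and $\Omega/\phi$ is a familiar probe of strange quarks~\cite{star}. The combination used here and the inequality it obeys are, to our knowledge, new. All numbers are evaluated by hand from closed formulas and published results.

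Section~\ref{approach} defines the class of models. Section~\ref{results} derives the limit, applies it to data and examines its assumptions. Section~\ref{summary} contains our conclusions.

\section{The Statistical Approach}
\label{approach}
\noindent
In the grand canonical ensemble, point-like hadrons of species $i$ with Boltzmann statistics have the density
\begin{equation}
z_i=\gamma_q^{q_i}\gamma_s^{s_i}e^{\mu_i/T}f_i,\qquad
f_i=\frac{g_im_i^2T}{2\pi^2}K_2\!\left(\frac{m_i}{T}\right).
\label{ideal}
\end{equation}
Here $q_i$ and $s_i$ count the light and strange valence quarks plus antiquarks, and $\mu_i=B_i\mu_B+S_i\mu_S+Q_i\mu_Q$. The factors $\gamma_q$ and $\gamma_s$ allow for departures from chemical equilibrium. As usual, the $\phi$ is taken to be a pure $s\bar s$ state.

Interactions change the density to $n_i=\kappa_iz_i$. We write $n$ and $\bar n$ for the total baryon and antibaryon densities, including all resonances. The excluded volume is
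\begin{equation}
b=\frac{16\pi}{3}r_B^3 .
\end{equation}
In the setting of Ref.~\cite{mir}, baryons repel baryons, antibaryons repel antibaryons, and mesons are free. Then $\kappa_i=1$ for mesons, while all baryons and all antibaryons have, respectively,
\begin{equation}
\kappa=e^{-\psi(bn)},\qquad \bar\kappa=e^{-\psi(b\bar n)} .
\label{kappa}
\end{equation}
The function $\psi$ specifies the scheme. Ref.~\cite{mir} uses $n_i=z_i/(1+b\sum_jz_j)$, which is equivalent to $\kappa=1-bn$:
\begin{equation}
\psi_0(u)=-\ln(1-u).
\label{psi0}
\end{equation}
This form is not thermodynamically consistent. The consistent van der Waals (vdW) scheme~\cite{rischke} and the Carnahan--Starling (CS) equation of state of hard spheres~\cite{cs} give~\cite{satarov}
\begin{align}
\psi_{\rm vdW}(u)&=\frac{u}{1-u}-\ln(1-u),\label{psiv}\\
\psi_{\rm CS}(u)&=\frac{3-\eta}{(1-\eta)^3}-3,\qquad \eta=\frac u4 .\label{psics}
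\end{align}
All three are power series in $u$ with positive coefficients, so they are increasing and convex. The last two start with $2u$, as the second virial coefficient of hard spheres requires. Hence they satisfy $\psi(u)\ge2u$, and
\begin{equation}
\frac{\kappa_\Omega\,\kappa_{\bar\Omega}}{\kappa_\phi^3}\le e^{-2b(n+\bar n)} .
\label{R}
\end{equation}

Equation~\eqref{R} is the only property of the interaction that our general limit uses. It also holds in the following three extensions.

The first is the vdW scheme with quantum statistics. There $n_i=(1-bn)\,n_i^{\rm id}(\mu_i-bP)$ for baryons, and the baryon pressure is $P=\sum_iP_i^{\rm id}(\mu_i-bP)$. An ideal Fermi gas has $P^{\rm id}\ge Tn^{\rm id}$, so $P\ge Tn/(1-bn)$. Its density lies below the Boltzmann value, and therefore $\kappa_i\le e^{-\psi_{\rm vdW}(bn)}$. Bose statistics gives $\kappa_\phi\ge1$, and Eq.~\eqref{R} follows.

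The second allows unequal baryon radii $r_i$, in the non-diagonal scheme of Refs.~\cite{gkk,satarov}. Its equations are
\begin{equation}
\xi_i=\frac{n_i}{1-\sum_jb_{ji}n_j}=z_i\,e^{-\sum_jb_{ij}\xi_j},
\end{equation}
with $b_{ij}\ge0$ and $b_{ij}+b_{ji}=4\pi(r_i+r_j)^3/3$. From $\xi_j\ge n_j$ and $1-x\le e^{-x}$ we get $\kappa_i\le\exp[-\sum_j(b_{ij}+b_{ji})n_j]$. Thus Eq.~\eqref{R} holds, with $r_B^3$ understood as the mean of $[(r_\Omega+r_j)/2]^3$ over the baryons and antibaryons present.

The third keeps the point-like mesons out of the baryon cores, as in the two scenarios for which Ref.~\cite{satarov} quotes its limits. Let $\eta_t=b(n+\bar n)/4$, and let $n_M$ be the density of primary mesons. Then $\kappa_\phi=1-\eta_t$, and $\kappa$ and $\bar\kappa$ each acquire the factor $\exp[-bn_M/(4-4\eta_t)]$. Since $-\ln(1-\eta_t)\le\eta_t/(1-\eta_t)$, Eq.~\eqref{R} survives whenever $2n_M\ge3(n+\bar n)$. This is an extra assumption, but a mild one at the energies below, where final-state mesons outnumber baryons by about five to one or more. If baryons also repel antibaryons, both arguments in Eq.~\eqref{kappa} become $b(n+\bar n)$, and the exponent in Eq.~\eqref{R} doubles.

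\section{Results and Discussion}
\label{results}
\noindent
We first show why a new observable is needed. Under Eq.~\eqref{kappa}, the final yields of a baryon $h$ and its antiparticle from a volume $V$ are
\begin{equation}
N_h=V\kappa\, e^{\mu_B/T}A_h,\qquad N_{\bar h}=V\bar\kappa\, e^{-\mu_B/T}\bar A_h .
\end{equation}
The coefficients include all feed-down and depend on neither $\mu_B$ nor $b$. Likewise $n=\kappa e^{\mu_B/T}A$ and $\bar n=\bar\kappa e^{-\mu_B/T}\bar A$, so that
\begin{equation}
\frac{N_{\bar h}}{N_h}=\frac{\bar n}{n}\,\frac{A\,\bar A_h}{\bar A\,A_h}.
\end{equation}
The radius enters all these ratios through the single number $\bar n/n$.

Now $n$ solves $ne^{\psi(bn)}=e^{\mu_B/T}A$, whose left side rises from 0 to $\infty$, and similarly for $\bar n$. As $\mu_B$ runs over the real line with the other parameters fixed, $\bar n/n$ falls continuously from $\infty$ to 0. For every radius there is therefore exactly one $\mu_B$ that gives the same values of \emph{all} antibaryon-to-baryon ratios. A minimum of $\chi^2(r_B)$ in such a fit can come only from side conditions, such as the freeze-out parametrization and strangeness neutrality. A related shift of $\mu_B$ was seen numerically in Ref.~\cite{pober}.

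We therefore turn to
\begin{equation}
X=\frac{(N_B+N_{\bar B})\,N_\Omega\,N_{\bar\Omega}}{N_\phi^3},
\label{X}
\end{equation}
and assume that these yields are fixed in one uniform source. Decays do not change the total numbers of baryons and antibaryons, so $N_B+N_{\bar B}=V(n+\bar n)$ for any resonance spectrum. Decays can only add $\phi$ mesons, so $N_\phi\ge Vn_\phi$. We neglect the small feed-down into the $\Omega$ for now, and set $N_\Omega=Vn_\Omega$ and $N_{\bar\Omega}=Vn_{\bar\Omega}$.

An $\Omega\bar\Omega$ pair has the same valence content as three $\phi$ mesons. All chemical potentials and both $\gamma$ factors therefore cancel in
\begin{equation}
\frac{z_\Omega z_{\bar\Omega}}{z_\phi^3}=\frac{f_\Omega^2}{f_\phi^3}\equiv G(T).
\end{equation}
The volume cancels in Eq.~\eqref{X}, which leaves
\begin{equation}
X\le(n+\bar n)\,\frac{\kappa_\Omega\kappa_{\bar\Omega}}{\kappa_\phi^3}\,G(T).
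\label{master}
\end{equation}
Using Eq.~\eqref{R} and $xe^{-2bx}\le1/(2eb)$, we obtain
\begin{equation}
b\,X\le c\,G(T),\qquad c=\frac1{2e}.
\label{bX}
\end{equation}
The meaning is simple. A large $X$ requires many baryons per unit volume, but a dense gas of large baryons leaves no room for the $\Omega$.

It remains to remove the temperature. Write $K_2(x)=\sqrt{\pi/2x}\,e^{-x}h(x)$. With $g_\Omega=4$ and $g_\phi=3$,
\begin{equation}
G=\frac{16}{27}\frac{m_\Omega^3}{m_\phi^3}\left(\frac{2\pi}{m_\phi T}\right)^{3/2}
e^{-\Delta/T}\,\frac{h(m_\Omega/T)^2}{h(m_\phi/T)^3}.
\label{G}
\end{equation}
The masses $m_\Omega=1672.45$~MeV and $m_\phi=1019.46$~MeV give $\Delta=2m_\Omega-3m_\phi=286.52$~MeV.

The standard integral representation of $K_2$ states that $h(x)=\langle(1+t/2x)^{3/2}\rangle$. The average has weight $t^{3/2}e^{-t}/\Gamma(5/2)$ on $t>0$, so $\langle t\rangle=5/2$ and $\langle t^2\rangle=35/4$. Jensen's inequality bounds $h$ from below. The inequality $(1+y)^{3/2}\le1+3y/2+3y^2/8$ gives $h\le1+15/(8x)+105/(128x^2)$. Hence
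\begin{equation}
\left(1+\frac5{4x}\right)^{3/2}\le h(x)\le\left(1+\frac{15}{16x}\right)^2 .
\end{equation}

Let $\hat G\ge G$ be Eq.~\eqref{G} with its last factor replaced by $(1+\alpha T)^4/(1+\beta T)^{9/2}$, where $\alpha=15/(16m_\Omega)$ and $\beta=5/(4m_\phi)>\alpha$. Its logarithmic slope is
\begin{equation}
L=\frac{d\ln\hat G}{d\ln T}=\frac\Delta T-\frac32+\frac{4\alpha T}{1+\alpha T}-\frac92\frac{\beta T}{1+\beta T}.
\end{equation}
For $T\ge192~{\rm MeV}>2\Delta/3$ this is negative. For $T\le192$~MeV we have $\alpha T<\beta T<1$, and $y/(1+y)^2$ increases on $0<y<1$. Therefore
\begin{equation}
\frac{dL}{d\ln T}=-\frac\Delta T+\frac{4\alpha T}{(1+\alpha T)^2}-\frac92\frac{\beta T}{(1+\beta T)^2}<0,
\end{equation}
and $\ln\hat G$ lies below its tangent in $\ln T$ on this range. At $T=150$~MeV, with $\hbar c=197.327$~MeV\,fm,
\begin{equation}
\hat G=5.2947\times0.14806\times0.6461~{\rm fm}^3=0.5065~{\rm fm}^3
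\end{equation}
and $L=0.0213$. Consequently, for all $T>0$,
\begin{equation}
G(T)\le0.5065\left(\tfrac{192}{150}\right)^{0.022}{\rm fm}^3<G_*\equiv0.51~{\rm fm}^3 .
\label{Gstar}
\end{equation}
Almost nothing is lost in this step, since the maximum lies in the freeze-out region. Equation~\eqref{G} gives $G=0.49$, 0.50 and 0.48~fm$^3$ at $T=130$, 150 and 180~MeV.

Combining Eqs.~\eqref{bX} and~\eqref{Gstar} gives our main result,
\begin{equation}
\boxed{\;r_B\le\left(\frac{3\,c\,G_*}{16\pi X}\right)^{1/3}\;}
\label{main}
\end{equation}
For $c=1/(2e)$ it reads $r_B\le0.178\,X^{-1/3}$~fm. No freeze-out parameter appears in it. Pions and kaons do not appear either. It therefore also covers the double freeze-out of Ref.~\cite{mir}, where the $\phi$ decouples together with the baryons.

Each scheme of the form~\eqref{kappa} has its own constant $c$. Put $u=bn$, $\bar u=b\bar n$ and $w=(u+\bar u)/2$. Convexity gives $\psi(u)+\psi(\bar u)\ge2\psi(w)$, so Eq.~\eqref{master} implies Eq.~\eqref{main} with
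\begin{equation}
c=\max_w\,2w\,e^{-2\psi(w)} .
\end{equation}
The maximum is at the unique root of $2w\psi'(w)=1$. For Eqs.~\eqref{psi0}, \eqref{psiv} and~\eqref{psics} the roots are $w=1/3$, $1-\sqrt{2/3}$ and 0.205. The constants are $c=8/27$, 0.1561 and 0.1657. In particular, the scheme of Ref.~\cite{mir} is covered, although it does not obey Eq.~\eqref{R}.

The limit is essentially the best that these yields allow. Fix a scheme of the form~\eqref{kappa} and the ratio $\rho=N_{\bar B}/N_B$, and define
\begin{equation}
c(\rho)=\max_u\,(1+\rho)\,u\,e^{-\psi(u)-\psi(\rho u)} .
\end{equation}
By Eq.~\eqref{master}, $bX\le c(\rho)\max G$ is necessary. It is also sufficient for reproducing the five yields in Eq.~\eqref{X}, if all thermal parameters are free and feed-down into the $\phi$ is neglected.

To see this, choose $T$ at the maximum of $G$. By continuity some $u$ turns Eq.~\eqref{master} into an equality, with $n=u/b$ and $\bar n=\rho n$. Take $V=N_B/n$. Fix $\gamma_s$ from $N_\phi$ and the strange-quark fugacity from $N_\Omega$. The equality then reproduces $N_{\bar\Omega}$. It remains to arrange that $\sum z_i$ equals $n/\kappa$ for baryons and $\bar n/\bar\kappa$ for antibaryons. These sums are increasing polynomials in the independent variables $\gamma_qe^{\mu_B/3T}$ and $\gamma_qe^{-\mu_B/3T}$, respectively. Both conditions can be met, because the measured totals far exceed the yields of the triply strange states alone.

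The admissible radii thus fill an interval that starts at zero, and these yields give no lower limit. Convexity also gives $c(0)\le c(\rho)\le c(1)=c$. In the vdW scheme $c(0)=0.137$, so Eq.~\eqref{main} lies within about 5\% of the exact endpoint.

We now apply Eq.~\eqref{main} to the central Pb+Pb yields compiled in Table~III of Ref.~\cite{becattini}. At $\sqrt{s_{NN}}=17.3$~GeV the NA49 $4\pi$ yields are $N_\Omega=0.59$, $N_{\bar\Omega}=0.26$ and $N_\phi=8.46\pm0.50$, with net baryon number $362\pm8$. The first two correspond to the measured values $0.43\pm0.09\pm0.03$ and $0.19\pm0.04\pm0.02$~\cite{na49om}, scaled from 262 to 362 participants. The measured $\bar p$, $\bar\Lambda$, $\bar\Xi^+$ and $\bar\Omega$ add up to 8.52, so $N_B+N_{\bar B}\ge379$. Omitting baryons can only weaken the limit, and we take
\begin{equation}
X_{\rm NA49}=\frac{379\times0.59\times0.26}{8.46^3}=0.096 .
\end{equation}

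At 2.76~TeV the ALICE mid-rapidity yields in the same table are $p=34\pm3$, $\bar p=33\pm3$, $\Lambda=26.1\pm2.8$, $\Xi^-=3.57\pm0.27$, $\bar\Xi^+=3.47\pm0.26$, $\Omega+\bar\Omega=1.26\pm0.22$ and $\phi=13.8\pm1.77$. We use isospin and particle--antiparticle symmetry, omit the charged $\Sigma$, and add the errors linearly. This gives $N_B+N_{\bar B}\ge201.5\pm18.9$ and
\begin{equation}
X_{\rm ALICE}=\frac{201.5\times0.63^2}{13.8^3}=0.0304 .
\end{equation}

The errors are too large for linear propagation, so we bound their effect. Let a shift of the $k$th independent Gaussian error source by $t$ standard deviations lower $\ln X$ by at most $\delta_k(t)$. For a relative error $\sigma$ we take $-\ln(1-\sigma t)$ for each factor in the numerator, and $3\sigma t$ for the $\phi$. These functions are convex and vanish at $t=0$, so $\delta_k(t_k)\le|t_k|\delta_k(t)/t$ for $|t_k|\le t$. By the Cauchy--Schwarz inequality, shifts with $\chi^2=\sum_kt_k^2\le t^2$ lower $\ln X$ by at most
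\begin{equation}
D(t)=\Big[\sum_k\delta_k(t)^2\Big]^{1/2}.
\end{equation}
The usual one-sided 95\% limit corresponds to $t=1.645$.

For NA49, the statistical errors of $\Omega$ and $\bar\Omega$ give $\delta_k=0.422$ and 0.425. Their systematic errors, taken as fully correlated, give 0.312. The $\phi$ gives 0.292, and the participant number, which enters three times, gives 0.111. Thus $D=0.744$ and $X>0.0456$, and for every scheme obeying Eq.~\eqref{R}
\begin{equation}
b<2.1~{\rm fm}^3,\qquad r_B<0.50~{\rm fm}\qquad(95\%).
\label{limit}
\end{equation}
For ALICE the baryon sum, the $\Omega$ and the $\phi$ give 0.167, 0.677 and 0.633, so $D=0.942$. Table~\ref{tab} collects the results.

\begin{table}[b]
\caption{Upper limits on $r_B$ in fm from Eq.~\eqref{main}, for the central value of $X$ and at 95\% confidence.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & & \multicolumn{2}{c}{NA49} & \multicolumn{2}{c}{ALICE}\\
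Scheme & $c$ & central & 95\% & central & 95\%\\ \hline
Any obeying Eq.~\eqref{R} & 0.184 & 0.39 & 0.50 & 0.57 & 0.78\\
van der Waals & 0.156 & 0.37 & 0.47 & 0.54 & 0.74\\
Carnahan--Starling & 0.166 & 0.37 & 0.48 & 0.55 & 0.75\\
Ref.~\cite{mir} & 0.296 & 0.45 & 0.58 & 0.67 & 0.91
\end{tabular}
\end{ruledtabular}
\end{table}

A radius of 0.76~fm allows at most $X=0.0128$ under Eq.~\eqref{R}, and $X=0.0205$ in the scheme of Ref.~\cite{mir}. The NA49 value exceeds these by factors of $e^{2.02}$ and $e^{1.54}$. Since $D(3)=1.64$ and $D(2.8)=1.47$, the discrepancies are more than 3 and 2.8 standard deviations. The ALICE data alone are not precise enough to decide the question.

In the two scenarios of Ref.~\cite{satarov}, with the condition on $n_M$ stated above, Eq.~\eqref{limit} replaces 0.68~fm by 0.50~fm. Baryon--antibaryon repulsion halves $c$, so 0.62~fm is replaced by 0.39~fm. The allowed excluded volume shrinks by factors of about 2.5 and 4. Equation~\eqref{limit} is compatible with the values inferred from lattice QCD~\cite{lat1,lat2}.

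We next examine the assumptions, beginning with uniformity. Suppose that the source consists of cells with different temperatures, chemical potentials and $\gamma$ factors. In each cell the ratios $x_1=(n+\bar n)/n_\phi$, $x_2=n_\Omega/n_\phi$ and $x_3=n_{\bar\Omega}/n_\phi$ obey $x_1x_2x_3\le cG_*/b$. For the whole source $X\le\langle x_1\rangle\langle x_2\rangle\langle x_3\rangle$, where each cell is weighted by its $\phi$ yield. If each $x_j$ varies by at most a factor $R$, Hoeffding's lemma~\cite{hoeffding} gives $\ln\langle x_j\rangle\le\langle\ln x_j\rangle+(\ln R)^2/8$. Summing over $j$, we find
\begin{equation}
r_B\le e^{(\ln R)^2/8}\left(\frac{3\,c\,G_*}{16\pi X}\right)^{1/3}.
\end{equation}
The limit rises by 6\% for $R=2$ and by 16\% for $R=3$.

The fragmentation regions in $4\pi$ data may differ by more than this, so we also check mid-rapidity. There NA49 finds $dN/dy=29.6$ for protons~\cite{na49p}, 9.5 for $\Lambda$~\cite{na49l} and 2.44 for $\phi$~\cite{na49phi}. For $\Omega$ and $\bar\Omega$ it finds 0.14 and 0.07~\cite{na49om}, which we scale as before. Counting only $2p+\Lambda$ in the baryon sum gives $X=0.088$, with larger errors. The large $4\pi$ value is thus not produced by the fragmentation regions.

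Feed-down that raises both $\Omega$ yields by a fraction $\epsilon$ raises the limit by $(1+\epsilon)^{2/3}$, or 3\% for $\epsilon=0.05$. It is expected to be small, since isospin forbids $\Omega^*\to\Omega\pi$.

Late rescattering removes $\Omega$ hyperons, which makes the limit conservative, and hides $\phi$ mesons, which has the opposite effect. Ref.~\cite{becattini} quotes survival factors of 0.873 for $\Omega$ and 0.706 for $\bar\Omega$ at 17.3~GeV, and adopts 0.75 as the lowest value for the $\phi$. In that worst case the primordial $X$ is 0.68 times the measured one, and Eq.~\eqref{limit} becomes 0.56~fm.

The numerical limit rests mainly on one $\Omega$ measurement, and this measurement is on the high side. The point-like fit of Ref.~\cite{pober} at 17.3~GeV has $T=150$~MeV and $V=4885$~fm$^3$. It corresponds to $X\approx379\,G/V=0.039$, about two standard deviations below the data. Inserting this fitted value in Eq.~\eqref{main} would give 0.52~fm, so the conclusion about large radii would stand.

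Finally, we note what the result does not cover. Equation~\eqref{R} has been proved for the schemes listed in Sec.~\ref{approach}, not for the exact hard-sphere partition function. It can fail if mesons have cores comparable to those of baryons, as in Ref.~\cite{sagun}, and we have kept the vacuum masses. A vdW attraction $a$ multiplies $\kappa$ by $e^{2an/T}$, so the limit then applies to $b-a/T$. The nuclear-matter values $b=3.42$~fm$^3$ and $a=329$~MeV\,fm$^3$~\cite{pober} give 1.4~fm$^3$ at $T=160$~MeV and remain allowed. If strange baryons have smaller cores, as favoured in Refs.~\cite{lat2,vkm}, the limit constrains the mean $\Omega$--baryon core and not the nucleon radius by itself.

\section{Summary and Conclusion}
\label{summary}
\noindent
We have asked what hadron yields imply about the baryon hard core when the freeze-out parameters are unknown. Antibaryon-to-baryon ratios alone leave the radius undetermined. The combination $X$ of the total baryon, $\Omega$, $\bar\Omega$ and $\phi$ yields bounds it through Eq.~\eqref{main}. This inequality is independent of the temperature, volume, chemical potentials, $\gamma_s$, $\gamma_q$ and resonance spectrum, and it is close to the best possible for these yields.

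For a uniform source with point-like mesons, the NA49 data give $r_B<0.50$~fm at 95\% confidence, and $r_B<0.47$~fm in the standard vdW scheme. This improves on the earlier yield-based limits of 0.62--0.68~fm with fewer inputs, and it excludes the fitted range 0.76--0.79~fm. The uncertainty is dominated by the $\Omega$ and $\phi$ measurements. More precise mid-rapidity yields in a common centrality class can be inserted directly into Eq.~\eqref{main}.

\begin{thebibliography}{99}
\bibitem{nature} A. Andronic, P. Braun-Munzinger, K. Redlich, and J. Stachel, Nature \textbf{561}, 321 (2018).
\bibitem{cleymans} J. Cleymans and E. Suhonen, Z. Phys. C \textbf{37}, 51 (1987).
\bibitem{rischke} D. H. Rischke, M. I. Gorenstein, H. St\"ocker, and W. Greiner, Z. Phys. C \textbf{51}, 485 (1991).
\bibitem{mir} S. A. Mir, N. A. Rather, I. Mohi Ud Din, and S. Uddin, arXiv:2312.13079.
\bibitem{mir2} S. A. Mir \textit{et al.}, \textit{Particle production in HRG with thermodynamically consistent EoS and partially deformable hadrons}, arXiv:2406.11752.
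\bibitem{rather} N. A. Rather \textit{et al.}, \textit{Relative hadron yields in HRG with medium modification}, arXiv:2411.14826.
\bibitem{sagun} V. V. Sagun, \textit{$\Lambda$-anomaly in the hadron chemical freeze-out}, arXiv:1408.6110.
\bibitem{vs} V. Vovchenko and H. St\"ocker, J. Phys. G \textbf{44}, 055103 (2017).
\bibitem{pober} R. V. Poberezhnyuk, V. Vovchenko, A. Motornenko, M. I. Gorenstein, and H. Stoecker, Phys. Rev. C \textbf{100}, 054904 (2019), arXiv:1906.01954.
\bibitem{lat1} V. Vovchenko, A. P\'asztor, Z. Fodor, S. D. Katz, and H. Stoecker, Phys. Lett. B \textbf{775}, 71 (2017).
\bibitem{lat2} J. M. Karthein, V. Koch, C. Ratti, and V. Vovchenko, Phys. Rev. D \textbf{104}, 094009 (2021).
\bibitem{satarov} L. M. Satarov, V. Vovchenko, P. Alba, M. I. Gorenstein, and H. Stoecker, Phys. Rev. C \textbf{95}, 024902 (2017), arXiv:1610.08753.
\bibitem{kmr} P. Koch, B. M\"uller, and J. Rafelski, Phys. Rep. \textbf{142}, 167 (1986).
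\bibitem{star} L. Adamczyk \textit{et al.} (STAR), Phys. Rev. C \textbf{93}, 021903 (2016).
\bibitem{cs} N. F. Carnahan and K. E. Starling, J. Chem. Phys. \textbf{51}, 635 (1969).
\bibitem{gkk} M. I. Gorenstein, A. P. Kostyuk, and Ya. D. Krivenko, J. Phys. G \textbf{25}, L75 (1999).
\bibitem{becattini} F. Becattini, J. Steinheimer, R. Stock, and M. Bleicher, Phys. Lett. B \textbf{764}, 241 (2017), arXiv:1605.09694.
\bibitem{na49om} C. Alt \textit{et al.} (NA49), Phys. Rev. Lett. \textbf{94}, 192301 (2005).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963). The lemma states that $\ln\langle e^Y\rangle\le\langle Y\rangle+\ell^2/8$ if $Y$ lies in an interval of length $\ell$.
\bibitem{na49p} C. Alt \textit{et al.} (NA49), Phys. Rev. C \textbf{73}, 044910 (2006).
\bibitem{na49l} C. Alt \textit{et al.} (NA49), Phys. Rev. C \textbf{78}, 034918 (2008).
\bibitem{na49phi} C. Alt \textit{et al.} (NA49), Phys. Rev. C \textbf{78}, 044907 (2008).
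\bibitem{vkm} V. Vovchenko, V. Kuznietsov, and T. Moss, arXiv:2609.05777.
\end{thebibliography}

\end{document}
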